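\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ML}{\mathsf{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A sharp threshold for convergence to equilibrium\\ in fractional wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

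\begin{document}
\maketitle

\begin{abstract}
We consider semilinear fractional wave equations $\partial_t^\alpha u+E'(u)=0$ of Caputo order $1<\alpha<2$ with a real analytic energy $E$, and determine the orders for which all bounded solutions converge. The answer changes at $\alpha_*\approx1.567$, the root in $(1,2)$ of $\psi(1-\alpha)=\psi(1)$, where $\psi$ is the digamma function.

For $\alpha<\alpha_*$, every bounded solution converges to a single equilibrium. This holds for arbitrary initial positions and velocities, and for ordinary as well as partial differential equations. The proof combines a weighted coercivity property of the memory term with a version of the {\L}ojasiewicz inequality for H\"older continuous vector fields.

For every $\alpha\in[\alpha_*,2)$, we construct a coercive polynomial energy on $\R^3$ and a bounded solution whose limit set is a circle.
\end{abstract}

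\section{Introduction}
We investigate the large-time behavior of semilinear equations whose order in time lies between those of the heat and the wave equation. The problem reads
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\partial_t^\alpha u+E'(u)=0 & \text{on }(0,\infty),\\
u(0)=u_0,\quad u_t(0)=u_1,&
\end{array}\right.
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(1,2)$ and $E$ is a real analytic, generally nonconvex, function on a Hilbert space $V$. With the Abel kernels $\cJ_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$ and convolution $*$ on $(0,t)$, a solution is a continuous $V$-valued function satisfying
\begin{equation}\label{eq:volterra}
u=u_0+tu_1-\cJ_\alpha*E'(u)
\end{equation}
in the dual of $V$. Throughout, $\beta=\alpha-1$. The first-order form of \eqref{eq:main} is $u_t+\cJ_\beta*E'(u)=u_1$.

Our question is whether every bounded solution converges to a single equilibrium. For gradient flows ($\alpha=1$) it does, by the theorems of {\L}ojasiewicz \cite{Loj} and Simon \cite{Simon}. For $\alpha=2$ it does not, because energy is conserved. All intermediate orders are dissipative: if $E$ is a positive definite quadratic form, all solutions tend to zero. The difficulty is that the initial data are forgotten very slowly. They act as forces of size $t^{1-\alpha}$ and $t^{-\alpha}$, which is enough to move the solution along a continuum of equilibria.

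We answer the question for every order. Let $\psi=\Gamma'/\Gamma$ and let $\alpha_*\approx1.567$ be the solution in $(1,2)$ of $\psi(1-\alpha_*)=\psi(1)$.
\begin{itemize}
\item Theorem \ref{th:conv} states that for $1<\alpha<\alpha_*$ every bounded solution converges. Its proof takes up most of the paper and rests on a weighted coercivity estimate (Lemma \ref{le:coer}) and on a construction of multipliers (Lemmas \ref{le:master}, \ref{le:fields}).
\item Theorem \ref{th:div} states that for $\alpha_*\le\alpha<2$ convergence fails, already for a polynomial on $\R^3$ and $u_1=0$.
\end{itemize}

\subsection{Motivation of the model}
Equations with a memory term of the form $\cJ_\beta*E'(u)$ describe viscoelastic media with power-law relaxation and heat conduction with memory; see \cite{Pruss}. A typical instance of \eqref{eq:main} is
\begin{equation}\label{eq:pde}
\partial_t^\alpha u-\Delta u+\nabla W(u)=0\qquad\text{on }(0,\infty)\times\Omega .
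\end{equation}
Continuous symmetries of $\Omega$ or of the potential $W$ produce continua of steady states. Convergence then cannot be deduced from compactness and dissipation alone.

\subsection{Related mathematical literature}
For the well-posedness of semilinear fractional wave equations we refer to \cite{KY,CCA}. The {\L}ojasiewicz--Simon method was carried over to wave equations with frictional damping in \cite{HJ}, and to evolutionary integral equations by Chill and Fa\v{s}angov\'a \cite{CF}.

The work closest to ours is that of Vergara and Zacher \cite{VZ}. They prove convergence in finite dimensions for a class of integro-differential equations covering all fractional orders below two. Their approach was continued for systems in \cite{SV} and for second-order equations with memory damping in \cite{Zacher,Yassine}. The Lyapunov functions of \cite{CF,VZ} use exponential decay of a kernel, the model case being $\e^{-\gamma t}\cJ_\beta(t)$ with $\gamma>0$. The Caputo derivative corresponds to $\gamma=0$. As far as we know, this case has been open for every $\alpha\in(1,2)$, even in finite dimensions. Theorem \ref{th:div} shows that the exponential factor cannot simply be removed from these results.

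Our starting point is an idea of Lehner and Meliani \cite{LM}, who use it for local well-posedness in nonlinear acoustics. They show that the form $(\cJ*y,y)$ stays coercive after multiplication by a time-dependent weight whose derivative is not too large. Their proof passes to the resolvent of the kernel and inserts the weight into a pointwise inequality of the type found in \cite{Alikhanov,VZ}. We use the weight $t^\alpha$ on the whole half-line. The restriction on the weight then becomes the condition $\alpha<\alpha_*$.

The geometric part of the proof follows Kurdyka \cite{Kurdyka} in obtaining inequalities from the bounded variation of definable curves. It is related in spirit to Lipschitz stratifications \cite{Mostowski} and to the use of asymptotic critical values in \cite{KMP}. The passage from curves to vector fields uses the selection theorem of Fefferman and Shvartsman \cite{FS}.

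\subsection{Examples of relevant energies}\label{se:examples}
Assumption \ref{as:E} below is satisfied by
\begin{itemize}
\item every real analytic function $E$ on $V=H=\R^n$;
\item the energy $E(u)=\int_\Omega\frac12|\nabla u|^2+W(u)$ of \eqref{eq:pde}. Here $\Omega\subset\R^d$ is a bounded Lipschitz domain, $H=L^2(\Omega;\R^N)$, and $V=H_0^1(\Omega;\R^N)$ or $V=H^1(\Omega;\R^N)$ for Dirichlet or Neumann conditions. The potential $W$ is any polynomial if $d\le2$, and a polynomial of degree at most four if $d=3$.
\end{itemize}
In the second case one takes $A=1-\Delta$ and $\sigma=0$ and uses the Sobolev embedding. It includes the double-well and Ginzburg--Landau potentials $W(u)=\frac14(|u|^2-1)^2$.

\subsection{Main results}
Let $H$ be a real Hilbert space with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$. Let $A$ be a positive definite self-adjoint operator in $H$ with compact inverse. We denote by $V_\gamma$ the Hilbert scale with norms $|A^{\gamma/2}\cdot|$ and put $V=V_1$.

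\begin{assumption}\label{as:E}
We have $E(u)=\frac12\|u\|_V^2+P(u)$ with $P:V\to\R$ real analytic. For some $\sigma\in[0,1)$, the map $P':V\to V_{-\sigma}$ is smooth, and it is bounded on bounded sets together with its first derivative.
\end{assumption}

We work in logarithmic time, writing $t=\e^s$, $x(s)=u(t)$ and $v=x'$. As shown in Section \ref{se:prelim}, equation \eqref{eq:main} multiplied by $t^\alpha$ becomes
\begin{equation}\label{eq:log}
\cL v+F'(x,t)=0,\qquad
F(u,t)=t^\alpha E(u)-\frac{t\,(u_1,u)}{\Gamma(2-\alpha)}+\frac{|u-u_0|^2}{2\Gamma(1-\alpha)} .
\end{equation}
Here $F'$ is the derivative in $u$, and
\begin{equation}\label{eq:L}
\begin{gathered}
\cL v(s)=b\,v(s)+\int_0^\infty\big(v(s)-v(s-h)\big)\nu(h)\dd h,\\
b=\frac{\psi(1)-\psi(1-\alpha)}{\Gamma(1-\alpha)},\qquad
\nu(h)=\frac{(1-\e^{-h})^{-\alpha}-1}{\alpha\,\Gamma(-\alpha)}>0 .
\end{gathered}
\end{equation}
On $(-1,0)$ we have $\Gamma<0$, and $\psi$ increases from $-\infty$ to $\infty$. Hence $\alpha_*$ is well defined and $b$ has the sign of $\alpha_*-\alpha$. The values $\psi(-\frac12)-\psi(1)=2-2\log2$ and $\psi(-\frac23)-\psi(1)=\frac32-\frac32\log3-\frac{\pi}{2\sqrt3}$ show that $\frac32<\alpha_*<\frac53$.

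The coercivity property that we need is the following. We fix $q=7/6$ and put $I_k=[k,k+1]$ and $\kappa(h)=\int_h^\infty\nu$.

\begin{lemma}\label{le:coer}
Let $1<\alpha<\alpha_*$ and $S\le\infty$. Let $v\in C^1((-\infty,S);H)$, with $v$ and $v'$ bounded near $-\infty$. Then
\begin{equation}\label{eq:coer}
(\cL v,v)=K'+\cD,
\end{equation}
where
\begin{align*}
K(s)&=\frac12\int_0^\infty\big(\kappa(h)+b\e^{-h}\big)|v(s-h)|^2\dd h,\\
\cD(s)&=\frac b2|v(s)|^2+\frac b2\int_0^\infty\e^{-h}|v(s-h)|^2\dd h+\frac12\int_0^\infty|v(s)-v(s-h)|^2\nu(h)\dd h .
\end{align*}
Moreover, let $k+2<S$ and $d_k=\int_{k-2}^{k+2}\cD\dd s$. For all intervals $J\subset I_k$ and all $\zeta\in W^{\beta/2,2}(I_k;H)$,
\begin{equation}\label{eq:coer2}
\|K\|_{L^q(I_k)}\le Cd_k,\qquad
\Big|\int_J(\cL v,\zeta)\dd s\Big|\le Cd_k^{1/2}\|\zeta\|_{W^{\beta/2,2}(I_k;H)},
\end{equation}
with $C$ depending only on $\alpha$.
\end{lemma}
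\begin{proof}
This is proved in Appendix \ref{ap:coer}.
\end{proof}

\begin{remark}
For $u_1=0$ and $y=E'(u)$, equations \eqref{eq:log} and \eqref{eq:coer} give
\[
t^\alpha\langle y,\cJ_\beta*y\rangle\ge\frac{\mathrm d}{\mathrm dt}\Big(K+\frac{|u-u_0|^2}{2\Gamma(1-\alpha)}\Big)+\frac b2\,t\,|\cJ_\beta*y|^2 .
\]
This is the counterpart of the weighted estimate in \cite[Lemma 1.1]{LM}.
\end{remark}

\begin{theorem}[Convergence below the critical order]\label{th:conv}
Let $1<\alpha<\alpha_*$, let Assumption \ref{as:E} hold, and let $u_0\in V$, $u_1\in H$. Let $u$ be a global solution of \eqref{eq:main} that is bounded in $V$. Then there is $u_\infty\in V$ with $E'(u_\infty)=0$ such that $u(t)\to u_\infty$ in $V$ as $t\to\infty$. Furthermore, there are $C,\gamma>0$ such that
\begin{equation}\label{eq:rate}
\int_t^\infty|u_t(\tau)|\dd\tau\le C(\log t)^{-\gamma}\qquad\text{for }t\ge2 .
\end{equation}
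\end{theorem}

For coercive potentials, boundedness is automatic.

\begin{corollary}\label{co:pde}
Let $1<\alpha<\alpha_*$. Let $\Omega$ and $W$ be as in Section \ref{se:examples}, with $W(u)\ge C^{-1}|u|^4-C$ for some $C>0$. For all $u_0\in V$ and $u_1\in H$, equation \eqref{eq:pde} has a unique global solution, and it converges in $H^1(\Omega;\R^N)$ to a steady state.
\end{corollary}

The second theorem shows that the range of orders is optimal, including the exclusion of the endpoint.

\begin{theorem}[Non-convergence from the critical order on]\label{th:div}
Let $\alpha_*\le\alpha<2$. There are a polynomial $E:\R^3\to\R$, with $E(u)\to\infty$ as $|u|\to\infty$, and a point $u_0\in\R^3$ with the following property. The solution of \eqref{eq:main} with $u_1=0$ is global and bounded, and its set of limit points as $t\to\infty$ is a circle of radius one.
\end{theorem}

Taking this polynomial as $W$, we obtain spatially constant, non-convergent solutions of \eqref{eq:pde} with Neumann conditions.

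\subsection{Organisation of the paper}
Section \ref{se:prelim} collects the tools taken from the literature. Section \ref{se:conv} proves Theorem \ref{th:conv} and Corollary \ref{co:pde}, and Section \ref{se:div} proves Theorem \ref{th:div}. Appendix \ref{ap:log} justifies the passage to logarithmic time, Appendix \ref{ap:phase} analyzes the phase equation behind the counterexample, and Appendix \ref{ap:coer} establishes Lemma \ref{le:coer}.

\section{Notation and Preliminaries}\label{se:prelim}
The variables $s$ and $t=\e^s$ are used side by side, so $\partial_s=t\partial_t$. We write $\langle\cdot,\cdot\rangle$ for the pairing of $V_{-1}$ and $V$, and a hat for the Laplace transform. Constants $C$ may change from line to line and never depend on the integer $k$. For a vector-valued map $\xi$ on a subset of a Euclidean space, we put
\[
\|\xi\|_*=\max\Big\{\sup|\xi|,\ \sup_{z\ne z'}\frac{|\xi(z)-\xi(z')|}{|z-z'|^{1/2}}\Big\}.
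\]
We also use the kernel
\[
j(h)=-\nu'(h)=\frac{\e^{-h}(1-\e^{-h})^{-1-\alpha}}{\Gamma(-\alpha)}.
\]
By Fubini's theorem,
\begin{equation}\label{eq:L2}
\cL x'(s)=bx'(s)+\int_0^\infty\big(x(s-h)-x(s)+hx'(s)\big)j(h)\dd h .
\end{equation}
The next two lemmas are proved in Appendix \ref{ap:log}.

\begin{lemma}\label{le:wp}
Let Assumption \ref{as:E} hold, and let $u_0\in V$, $u_1\in H$. Then \eqref{eq:main} has a unique maximal solution, which is global if it is bounded in $V$. The function $x(s)=u(\e^s)$ is smooth with values in $V$, and each of its derivatives is bounded near $-\infty$.
\end{lemma}

\begin{lemma}\label{le:log}
Let $y(t)=x(\log t)$, where $x$ is an $H$-valued $C^2$ function with $x,x',x''$ bounded near $-\infty$. Then
\[
t^\alpha\partial_t^2(\cJ_{2-\alpha}*y)=\frac{x}{\Gamma(1-\alpha)}+\cL x' .
\]
\end{lemma}

By \eqref{eq:volterra}, $\partial_t^2(\cJ_{2-\alpha}*(u-u_0))=\cJ_{2-\alpha}u_1-E'(u)$. Thus the two lemmas imply \eqref{eq:log}.

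In a sector around the positive $y$-axis, the Mittag-Leffler functions satisfy
\begin{equation}\label{eq:ML}
|\ML_{\alpha,\gamma}(-y)|\le\frac{C}{1+|y|},\qquad
\ML_{\alpha,\gamma}(-y)=\frac1{\Gamma(\gamma-\alpha)\,y}+O(|y|^{-2})\quad(|y|\to\infty);
\end{equation}
see \cite[Thms.~1.4, 1.6]{Podlubny}. For $\lambda>0$, the solution of the scalar problem $\partial_t^\alpha a+\lambda a=g$, $a_t(0)=0$, is $a=a(0)\ML_{\alpha,1}(-\lambda t^\alpha)+R*g$ with $R(t)=t^{\alpha-1}\ML_{\alpha,\alpha}(-\lambda t^\alpha)$. Its derivative is $-\lambda a(0)R+R_t*g$. By \eqref{eq:ML}, the locally integrable functions $R$ and $R_t=t^{\alpha-2}\ML_{\alpha,\alpha-1}(-\lambda t^\alpha)$ are $O(t^{-1-\alpha})$ at infinity. Therefore
\begin{equation}\label{eq:lin}
|a(t)|+|a_t(t)|\le C_\lambda(1+t)^{-\alpha}\Big(|a(0)|+\sup_{\tau\le t}(1+\tau)^\alpha|g(\tau)|\Big).
\end{equation}

We call a set or map \emph{definable} if it is definable in the real field expanded by the restricted analytic functions and all real powers. This structure is o-minimal and polynomially bounded \cite{Miller}. We use the following standard consequences; see \cite{DM}.
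\begin{enumerate}[(D1)]
\item Definability is preserved by first-order constructions, such as suprema, limits and derivatives. A definable subset of $\R$ is a finite union of points and intervals.
\item Every definable family of nonempty sets has a definable selection.
\item If $\varphi(a,\tau)$ is definable and real-valued, with $\tau$ in an interval, then $\varphi(a,\cdot)$ is $C^1$, monotone and of constant sign (possibly zero) between finitely many points. These points depend definably on $a$, and their number is bounded independently of $a$.
\item As $t\to\infty$, a definable function $\varphi(t)$ is either eventually zero or asymptotic to $ct^\gamma$ with $c\ne0$, $\gamma\in\R$. The same holds as $t\downarrow0$.
\end{enumerate}
In particular, if $\varphi$ is definable and integrable at infinity, then $t\varphi(t)=O(t^{-\delta})$ for some $\delta>0$. By (D3), this applies to the derivative of a bounded definable function.

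\begin{theorem}[{\cite[Thm.~1.1]{FS}}]\label{th:FS}
Assign a nonempty compact convex set $\mathcal C(z)\subset\R^m$ to each point $z$ of a metric space. Suppose that on every subset with at most $2^m$ points, $\mathcal C$ has a selection with Lipschitz constant at most $\rho>0$. Then $\mathcal C$ has a selection on the whole space with Lipschitz constant at most $\gamma_m\rho$, where $\gamma_m\ge1$ depends only on $m$.
\end{theorem}

\section{Long-time analysis}
For $b>0$, equation \eqref{eq:log} describes a damped motion in the potential $F(\cdot,t)$. Two features distinguish it from the classical situation.

First, $F$ grows exponentially in $s$ and its critical values move. We must find the moving level that the solution follows and show that, relative to this level, the time dependence of $F$ does almost no work. Second, the dissipation does not control $F'(x,t)$ in $L^2$. By \eqref{eq:coer2} it controls only integrals of $F'(x,t)$ against multipliers with some regularity in time. We therefore replace the pointwise {\L}ojasiewicz inequality by statements about H\"older continuous vector fields.

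For $b<0$, slow motions are amplified while fast ones are still damped. On a circle of equilibria the balance is a rotation $\e^{i\omega\log t}$, and this leads to Theorem \ref{th:div}.

\subsection{Convergence below the critical order}\label{se:conv}

\subsubsection{Construction of multipliers}
The first lemma says that the change of a definable function with a parameter can be nearly undone by a vector field whose norm is integrable in that parameter.

\begin{lemma}\label{le:master}
Let $\cZ\subset\R^m$ be a compact convex definable set with nonempty interior, and let $T$ be an open interval. Let $\Phi(z,a,\tau)$ be a real-valued definable function that is $C^1$ in $(z,\tau)\in\cZ\times T$ for each value of the parameter $a$. Then there is a definable function $\Theta(a,\tau)\ge0$ with
\begin{equation}\label{eq:Theta}
\sup_a\int_T\Theta(a,\tau)\dd\tau<\infty
\end{equation}
such that for each $(a,\tau)$ some $\xi:\cZ\to\R^m$ satisfies
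\[
\|\xi\|_*\le\Theta,\qquad|\partial_\tau\Phi+\xi\cdot\nabla_z\Phi|\le\Theta\,(1+|\Phi|)^q\quad\text{on }\cZ .
\]
\end{lemma}
\begin{proof}
Call a tuple $(z_1,\dots,z_{2^m})$ in $\cZ$ \emph{$\rho$-admissible} at $(a,\tau)$ if there are vectors $\xi_i$ with
\[
|\xi_i|\le\rho,\qquad|\xi_i-\xi_l|\le\rho|z_i-z_l|^{1/2},\qquad|\partial_\tau\Phi+\xi_i\cdot\nabla_z\Phi|\le\rho(1+|\Phi|)^q\ \text{ at }z_i
\]
for all $i,l$. Let $\Theta_0(a,\tau)$ be the least $\rho\ge0$ for which all tuples are $\rho$-admissible. It exists because $\xi_i=0$ works for large $\rho$ and the conditions are closed. It is definable by (D1). Theorem \ref{th:FS}, for the metric $|z-z'|^{1/2}$, gives the required field with $\Theta=\gamma_m\Theta_0$. If $\Theta_0=0$, we take $\xi=0$.

It remains to prove \eqref{eq:Theta}. By (D2), choose definable $z_i(a,\tau)$ that form a tuple which is not $\frac12\Theta_0$-admissible whenever $\Theta_0>0$. Fix $a$ and put $y_i(\tau)=\Phi(z_i,a,\tau)$. Apply (D3) to the $y_i$ and to all coordinates of $z_i$ and $z_i-z_l$. On each of the resulting intervals, $y_i'=\partial_\tau\Phi+z_i'\cdot\nabla_z\Phi$. The choice $\xi_i=z_i'$ thus shows that
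\[
\frac12\Theta_0\le\sum_i|z_i'|+\sum_i\frac{|y_i'|}{(1+|y_i|)^q}+\sum_w\frac{|w'|}{|w|^{1/2}},
\]
where $w$ runs over those coordinates of the differences $z_i-z_l$ that do not vanish on the interval. All these scalar functions are monotone, $\cZ$ is bounded, and $q>1$. Hence the integral of each term over the interval is bounded independently of $a$. So is the number of intervals.
\end{proof}

We derive three kinds of multipliers from this lemma. Let $B\subset\R^n$ be a closed solid ellipsoid, with points $p$ and gradient $\nabla=\nabla_p$. A \emph{field} is a map $B\times I_k\to\R^n$, and its norm $\|\cdot\|_*$ is taken in the variables $(p,s)$. For $\eta>0$ we write $\check\eta=\min\{\eta,1/\eta\}$.

\begin{lemma}\label{le:fields}
Let $\Phi(p,t)$ be definable and $C^1$ on $B\times[t_0,\infty)$.
\begin{enumerate}[(a)]
\item There is $\delta_1>0$ such that for all large $k$ some field $\zeta$ satisfies
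\[
\|\zeta\|_*\le\e^{-\delta_1k},\qquad|\partial_s\Phi+\zeta\cdot\nabla\Phi|\le\e^{-\delta_1k}(1+|\Phi|)^q .
\]
\item There are $\theta\in(0,\frac12)$ and $\delta_2,\eta_0>0$ such that for all large $k$ and all $\eta$ with $\e^{-\delta_2k}\le\check\eta\le\eta_0$, some field $\xi$ satisfies
\[
\|\xi\|_*\le\check\eta^\theta,\qquad|\xi\cdot\nabla\Phi-\Phi|\le\check\eta^\theta\,\eta\,(1+|\Phi|/\eta)^q .
\]
\item There are finitely many definable functions $c_i(t)$ and a constant $C$ with the following property. Let $c(t)$ be definable, and suppose that $\Lambda=\min_i|c-c_i|$ is eventually positive. Then there is a definable function $\eta(t)\ge\Lambda(t)/C$ such that for all large $k$ some field $\xi$ satisfies
\[
\|\xi\|_*\le C,\qquad|\xi\cdot\nabla\Phi-\eta|\le\tfrac12\,\eta\,(1+|\Phi-c|/\eta)^q .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We parametrize $I_k$ by $\varrho=t\e^{-k}\in[1,\e]$. This changes the norms only by a fixed factor.

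(a) Apply Lemma \ref{le:master} to $\Phi(p,\varrho\tau)$ with $z=(p,\varrho)$ and no parameter. By (D4), there is $\delta_1>0$ with $\tau\Theta(\tau)\le\tau^{-2\delta_1}$ for large $\tau$. Take $\tau=\e^k$ and multiply the resulting map by $\tau$. We obtain $(\xi,\mu)$, of norm at most $\e^{-2\delta_1k}$, with
\[
|(1+\mu/\varrho)\partial_s\Phi+\xi\cdot\nabla\Phi|\le\e^{-2\delta_1k}(1+|\Phi|)^q .
\]
The field $\zeta=\xi/(1+\mu/\varrho)$ has the stated properties.

(b) Apply Lemma \ref{le:master} to $\Phi(p,\varrho a)/\eta$ with $z=(p,\varrho)$, parameter $a$, and $\tau=\eta\in(0,\infty)$. The limit $\Theta_\infty(\eta)=\lim_{a\to\infty}\Theta(a,\eta)\in[0,\infty]$ exists and is definable. It is integrable by Fatou's lemma. By (D4), there is $\theta\in(0,\frac12)$ with $\eta\Theta_\infty(\eta)<\check\eta^{2\theta}$ for small $\check\eta$. For such $\eta$, the definable function
\[
a_0(\eta)=\inf\{a'\ge t_0:\ \eta\Theta(a,\eta)\le\check\eta^{2\theta}\text{ for all }a\ge a'\}
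\]
is finite. By (D4) again, $a_0(\eta)<\check\eta^{-1/\delta_2}$ for small $\check\eta$ and some $\delta_2\in(0,\delta_1]$.

Take $a=\e^k\ge\check\eta^{-1/\delta_2}$ and multiply the resulting map by $\eta$. We obtain $(\xi_0,\mu)$, of norm at most $\check\eta^{2\theta}$, with
\[
|\xi_0\cdot\nabla\Phi+(\mu/\varrho)\partial_s\Phi-\Phi|\le\check\eta^{2\theta}\eta(1+|\Phi|/\eta)^q .
\]
Put $\xi=\xi_0-(\mu/\varrho)\zeta$ with $\zeta$ from (a). Since
\[
\e^{-\delta_1k}(1+|\Phi|)^q\le\check\eta(1+|\Phi|)^q\le\eta(1+|\Phi|/\eta)^q,
\]
both claims hold with $C\check\eta^{2\theta}$ in place of $\check\eta^\theta$. This suffices if $\eta_0$ is small.

(c) We first work at a fixed time. Apply Lemma \ref{le:master} to $(\Phi(p,t)-h)/\eta$ with $z=p$, parameter $(t,\eta)$, and $\tau=h\in\R$. Put
\[
w(t,h)=\sup\{\eta>0:\ \eta\,\Theta(t,\eta,h)\le\tfrac12\}\in[0,\infty],
\]
with $\sup\emptyset=0$. By \eqref{eq:Theta} and Chebyshev's inequality, the set $\{h:w(t,h)<\eta\}$ has measure at most $C\eta$ for every $\eta>0$. By (D3), there are definable functions $c_i(t)$, at least one, such that for large $t$ the function $w(t,\cdot)$ is monotone on each component of $\R\setminus\{c_i(t)\}_i$. Then $w(t,\cdot)\le w(t,c(t))$ on an interval of length $\Lambda(t)$, and hence $\Lambda(t)\le Cw(t,c(t))$. By (D2), we can choose a definable $\eta(t)\ge\Lambda(t)/(2C)$ with $\eta\,\Theta(t,\eta,c)\le\frac12$. Consider the compact convex sets
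\[
\mathcal C(p,t)=\big\{\xi\in\R^n:\ |\xi|\le1,\ |\xi\cdot\nabla\Phi-\eta|\le\tfrac12\eta(1+|\Phi-c|/\eta)^q\big\}.
\]
For each large $t$, the map from Lemma \ref{le:master} multiplied by $\eta$ is a selection of $\mathcal C(\cdot,t)$ with norm at most one.

To obtain regularity in time, we claim that for large $\tau$ any $2^n$ points $(p_i,t_i)\in B\times[\tau,\e\tau]$ admit $\xi_i\in\mathcal C(p_i,t_i)$ with
\begin{equation}\label{eq:window}
|\xi_i-\xi_l|\le2\big(|p_i-p_l|+|t_i-t_l|/\tau\big)^{1/2}.
\end{equation}
Theorem \ref{th:FS} then completes the proof. If the claim is false, (D1) and (D2) give definable counterexamples $(p_i(\tau),t_i(\tau))$ for all large $\tau$. Each $t_i$ is eventually continuous and strictly increasing, so $p_i=\gamma_i\circ t_i$ with definable curves $\gamma_i$ in $B$. By the fixed-time statement and (D2), there are definable $X_i(t)\in\mathcal C(\gamma_i(t),t)$ with $|X_i-X_l|\le|\gamma_i-\gamma_l|^{1/2}$. These curves are bounded, so $t|\gamma_i'(t)|+t|X_i'(t)|\to0$. As $\tau\to\infty$ we therefore have
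\begin{align*}
|X_i(t_i)-X_l(t_l)|&\le|\gamma_i(t_i)-\gamma_l(t_i)|^{1/2}+|X_l(t_i)-X_l(t_l)|\\
&\le\big(|p_i-p_l|+o(1)|t_i-t_l|/\tau\big)^{1/2}+o(1)|t_i-t_l|/\tau .
\end{align*}
Thus $\xi_i=X_i(t_i)$ satisfy \eqref{eq:window}, a contradiction.
\end{proof}

\subsubsection{Lyapunov argument}
Let $1<\alpha<\alpha_*$, and let $K$, $\cD$, $d_k$ be the quantities of Lemma \ref{le:coer} for $v=x'$. By \eqref{eq:log} and \eqref{eq:coer}, the function $\cH(s)=F(x(s),t)+K(s)$ satisfies
\begin{equation}\label{eq:H}
\cH'=(\partial_sF)(x,t)-\cD .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:conv}]
The argument has four steps.
\begin{enumerate}[(i)]
\item Reduce the potential to finitely many variables.
\item Select a definable level that is as close to $\cH$ as possible.
\item Show that the normalized difference is monotone up to small errors.
\item Estimate the remaining dissipation and pass to the limit.
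\end{enumerate}

\subsubsection*{Step (i): Finite-dimensional reduction}
We use a spectral reduction as in \cite{AZ}. Write $F(u,t)=t^\alpha G(u,t^{-\beta},t^{-\alpha})$, where
\[
G(u,\mu,\epsilon)=\tfrac12\|u\|_V^2+P_{\mu,\epsilon}(u),\qquad P_{\mu,\epsilon}(u)=P(u)-\frac{\mu(u_1,u)}{\Gamma(2-\alpha)}+\frac{\epsilon|u-u_0|^2}{2\Gamma(1-\alpha)} .
\]
Let $R>0$ bound $\|u(t)\|_V$. Let $\Pi\ne0$ be the spectral projection of $A$ onto the eigenvalues below a large number. Since $\sigma<1$, we can choose this number so that
\[
\|(1-\Pi)P'_{\mu,\epsilon}(u)\|_{V_{-1}}\le\tfrac12,\qquad\|(1-\Pi)P''_{\mu,\epsilon}(u)\|_{V\to V_{-1}}\le\tfrac12
\]
for $\|u\|_V\le R+2$ and $|\mu|,|\epsilon|<2$. Identify $\Pi H$ with $\R^n$ and put $B=\{p\in\Pi H:\|p\|_V\le R\}$.

For $p\in\Pi H$ with $\|p\|_V<R+1$, the map $\chi\mapsto-A^{-1}(1-\Pi)P'_{\mu,\epsilon}(p+\chi)$ is a contraction of the unit ball of $(1-\Pi)V$. Its fixed point $\chi(p,\mu,\epsilon)$ is analytic by the implicit function theorem. For $t\ge1$ define
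\[
\Psi(p,t)=p+\chi(p,t^{-\beta},t^{-\alpha}),\qquad f(p,t)=F(\Psi(p,t),t).
\]
Then $(1-\Pi)F'(\Psi,t)=0$. Moreover, $f(p,t)=t^\alpha f_0(p,t^{-\beta},t^{-\alpha})$ with $f_0$ analytic near $B\times[0,1]^2$, so $f$ is definable. For $r\in(1-\Pi)V$ put
\[
N(p,r,t)=F(\Psi(p,t)+r,t)-f(p,t).
\]
From now on these functions and their partial derivatives are evaluated at $p=\Pi x(s)$ and $r=x(s)-\Psi(p,t)$. We have
\begin{equation}\label{eq:N}
\begin{gathered}
N\ge\tfrac14t^\alpha\|r\|_V^2,\qquad\langle F'(x,t),r\rangle\ge\tfrac12t^\alpha\|r\|_V^2,\\
N+|\nabla N|+|\partial_sN|\le Ct^\alpha\|r\|_V^2 .
\end{gathered}
\end{equation}
The first line holds because $G''(r,r)\ge\frac12\|r\|_V^2$ on the segment from $\Psi$ to $x$. For the second, note that $t^{-\alpha}N$ is analytic in $(p,r,\mu,\epsilon)$ and vanishes, together with its $r$-derivative, at $r=0$. Taylor's formula and compactness of $B\times[0,1]^2$ give the bound for small $r$. For the other $r$, it follows from the boundedness of $G$ and its first derivatives on bounded sets.

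Next we estimate $r$. Let $X=\|r\|_{L^2(I_k;V)}$. Since $|r'|\le C(1+|v|)$, interpolation gives $\|r\|_{W^{\beta/2,2}(I_k;H)}\le CX^{1/2}(1+d_k)^{1/4}$. Testing \eqref{eq:log} with $r$ and using \eqref{eq:coer2}, we find $\e^{\alpha k}X^2\le CX^{1/2}(1+d_k)^{3/4}$. Hence $X^2\le C\e^{-4\alpha k/3}(1+d_k)$. As $r$ is bounded in $V$ and $q=7/6$,
\begin{equation}\label{eq:nk}
n_k:=\big\|\,t^\alpha\|r\|_V^2\big\|_{L^q(I_k)}\le C\e^{\alpha k}X^{12/7}\le C\e^{-k/7}(1+d_k).
\end{equation}

Finally, let $\Xi:B\times I_k\to V$ be continuous, with $\|\Xi\|_*$ computed in $H$. The function $\zeta(s)=\Xi(p(s),s)$ satisfies $|\zeta(s)-\zeta(s')|^2\le\|\Xi\|_*^2(|p(s)-p(s')|+|s-s'|)$. Integrating against $|s-s'|^{-1-\beta}$ yields
\[
\|\zeta\|^2_{W^{\beta/2,2}(I_k;H)}\le C\|\Xi\|_*^2\Big(1+\int_{I_k}|v|\dd s\Big)\le C\|\Xi\|_*^2(1+d_k^{1/2}).
\]
By \eqref{eq:log} and \eqref{eq:coer2}, for all intervals $J\subset I_k$,
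\begin{equation}\label{eq:M0}
\Big|\int_J\langle F'(x,t),\Xi\rangle\dd s\Big|\le C\|\Xi\|_*\big(d_k^{1/2}+d_k^{3/4}\big).
\end{equation}
For a field $\xi$ we have $\xi\cdot\nabla f=\langle F'(x,t),\partial_p\Psi\,\xi\rangle-\xi\cdot\nabla N$. Therefore
\begin{equation}\label{eq:M}
\Big|\int_J\xi\cdot\nabla f\dd s\Big|\le C\|\xi\|_*\big(d_k^{1/2}+d_k^{3/4}+n_k\big).
\end{equation}

\subsubsection*{Step (ii): Selection of a level}
For a definable function $c(t)$, put
\[
\lambda(c)=\limsup_{k\to\infty}\frac1k\log\Big(1+d_k+\sup_{I_k}|\cH-c|\Big)\ge0 .
\]
Along the solution, $|F|+|\partial_sF|\le Ct^\alpha$. Since $K,\cD\ge0$, identity \eqref{eq:H} gives $\lambda(0)\le\alpha$. By (D4), every $\lambda(c)$ is finite. We claim that $\lambda$ attains its minimum.

Let $c_i$ be the functions of Lemma \ref{le:fields}(c) for $\Phi=f$. Let $c$ be definable, let $\Lambda=\min_i|c-c_i|$, and let $\lambda'>\lambda(c)$. Suppose that $\Lambda\ge t^{\lambda'}$ for large $t$, and take $\eta$ and $\xi$ from that lemma. By (D4), $\eta$ is comparable to $\eta(\e^k)$ on $I_k$. From
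\begin{equation}\label{eq:split}
\cH-c=(f-c)+N+K,
\end{equation}
together with \eqref{eq:coer2}, \eqref{eq:N} and \eqref{eq:nk}, we get $\|(f-c)/\eta\|_{L^q(I_k)}\to0$. Consequently,
\[
\int_{I_k}\xi\cdot\nabla f\dd s\ge\big(\tfrac12-o(1)\big)\int_{I_k}\eta\dd s\ge C^{-1}\e^{\lambda'k}.
\]
By \eqref{eq:M}, the left-hand side is at most $C(1+d_k)=o(\e^{\lambda'k})$, a contradiction.

By (D1), it follows that $\Lambda<t^{\lambda'}$ for large $t$, and that $\Lambda=|c-c_i|$ eventually for one fixed $i$. Since $\lambda'>\lambda(c)$ was arbitrary, $\lambda(c_i)\le\lambda(c)$. So one of the finitely many $c_i$ minimizes $\lambda$. We call it $c$ and write $\lambda=\lambda(c)$.

\subsubsection*{Step (iii): Almost monotonicity}
Fix $s_0$ so large that $c$ is $C^1$ for $s\ge s_0$, and define
\[
\Phi=\frac{f-c}{t^\lambda},\qquad Z=\frac{\cH-c}{t^\lambda},\qquad\tilde\cD=\frac{\cD+\lambda K}{t^\lambda},\qquad\tilde d_k=\int_{k-2}^{k+2}\tilde\cD\dd s .
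\]
Note that $\e^{-\lambda k}d_k\le C\tilde d_k$. By the definition of $\lambda$ and \eqref{eq:split}, the sequences
\[
\sup_{I_k}|Z|,\qquad\e^{-\lambda k}(1+d_k),\qquad\|\Phi\|_{L^q(I_k)}
\]
are subexponential, that is, $O(\e^{\varepsilon k})$ for every $\varepsilon>0$.

The definition of $N$ gives $\partial_sF=\partial_sf+\partial_sN-\langle F'(x,t),\partial_s\Psi\rangle$. With \eqref{eq:H} and \eqref{eq:split}, we obtain
\[
Z'+\tilde\cD=\partial_s\Phi+t^{-\lambda}(\partial_sN-\lambda N)-t^{-\lambda}\langle F'(x,t),\partial_s\Psi\rangle .
\]
We integrate over an interval $J\subset I_k$. For the first term we use Lemma \ref{le:fields}(a), and \eqref{eq:M} for the field $t^{-\lambda}\zeta$. For the second we use \eqref{eq:N} and \eqref{eq:nk}. For the third we use \eqref{eq:M0} and $\|\partial_s\Psi\|_*\le C\e^{-\beta k}$. The result is
\[
\Big|\int_J(Z'+\tilde\cD)\dd s\Big|\le C\e^{-\delta_1k}\big(1+\|\Phi\|_{L^q(I_k)}\big)^q+C\big(\e^{-\delta_1k}+\e^{-k/7}+\e^{-\beta k}\big)\e^{-\lambda k}(1+d_k).
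\]
The right-hand side decays exponentially. Hence there are $Z_0\in\R$ and $\delta>0$ with
\begin{equation}\label{eq:mono}
Z(s)=Z_0-\int_{s_0}^s\tilde\cD+O(\e^{-\delta s}),\qquad\e^{-\lambda k}n_k\le C\e^{-\delta k}.
\end{equation}
We are free to decrease $\delta$.

\subsubsection*{Step (iv): Passing to the limit}
Let $y\in\R$, and apply Lemma \ref{le:fields}(b) to $\Phi-y$. Let $\eta_k>0$ be a sequence such that, for large $k$,
\begin{equation}\label{eq:eta}
\e^{-\delta_2k}\le\check\eta_k\le\eta_0,\qquad\sup_{I_k}|Z-y|+\tilde d_k+\e^{-\delta k}\le C\eta_k .
\end{equation}
By \eqref{eq:split}, $\|Z-\Phi\|_{L^q(I_k)}\le C(\tilde d_k+\e^{-\delta k})$, so that $\|\Phi-y\|_{L^q(I_k)}\le C\eta_k$. The field $\xi$ for $\eta=\eta_k$ therefore satisfies
\[
\int_{I_k}|\xi\cdot\nabla\Phi-(\Phi-y)|\dd s\le C\check\eta_k^\theta\eta_k .
\]
We apply \eqref{eq:M} to $t^{-\lambda}\xi$ and use $\e^{-\lambda k}(d_k^{1/2}+d_k^{3/4})\le C(\e^{-\lambda k/4}\tilde d_k^{1/2}+\tilde d_k)$. This gives
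\begin{equation}\label{eq:key}
\Big|\int_{I_k}(Z-y)\dd s\Big|\le C\Big(\tilde d_k+\e^{-\delta k}+\check\eta_k^\theta\eta_k+\check\eta_k^\theta\,\e^{-\lambda k/4}\tilde d_k^{1/2}\Big).
\end{equation}

Suppose first that $\int_{s_0}^\infty\tilde\cD=\infty$. Take $y=0$ and $\eta_k=\int_{s_0}^{k+2}\tilde\cD$. By \eqref{eq:mono}, this sequence is subexponential, \eqref{eq:eta} holds, and the left-hand side of \eqref{eq:key} is at least $\eta_k-\tilde d_k-C$. Since $\eta_k\to\infty$, we get $\eta_k\le C\tilde d_k=C(\eta_k-\eta_{k-4})$ for large $k$. This forces exponential growth, a contradiction.

Thus $\tilde\cD$ is integrable, and $Z(s)=y+\int_s^\infty\tilde\cD+O(\e^{-\delta s})$ for some $y\in\R$. For this $y$, decrease $\delta$ so that $\delta\le\delta_2$, and also $\delta\le\lambda/4$ if $\lambda>0$. As is usual for asymptotically autonomous problems \cite{CJ}, we add the error to the Lyapunov function:
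\[
\eta_k=\int_{k-2}^\infty\tilde\cD\dd s+\e^{-\delta k},\qquad\Delta_k=\eta_k-\eta_{k+4}=\tilde d_k+(1-\e^{-4\delta})\e^{-\delta k}.
\]
Then $\eta_k\downarrow0$, condition \eqref{eq:eta} holds, and $\int_{I_k}(Z-y)\dd s\ge\eta_k-C\Delta_k$. Absorbing the term $\eta_k^{1+\theta}$ in \eqref{eq:key}, we obtain for large $k$
\begin{equation}\label{eq:rec}
\eta_k\le C\Delta_k+C\eta_k^\theta\,\e^{-\lambda k/4}\Delta_k^{1/2}.
\end{equation}

If $\lambda>0$, the last term is at most $C\e^{-\delta k}\le C\Delta_k$. Then $\eta_k$ decays exponentially. By \eqref{eq:eta}, this gives $\lambda(c+yt^\lambda)<\lambda$, contrary to the choice of $c$. Hence $\lambda=0$ and $\tilde d_k=d_k$.

Since $\Delta_k\le\eta_k\le1$ and $\theta<\frac12$, inequality \eqref{eq:rec} now gives $\eta_k^{1-\theta}\le C\Delta_k^{1/2}$. By concavity,
\[
\int_{I_k}|v|\dd s\le C\Delta_k^{1/2}\le C\eta_k^{\theta-1}\Delta_k\le C\big(\eta_k^\theta-\eta_{k+4}^\theta\big).
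\]
Summation yields $\int_k^\infty|v|\dd s\le C\eta_k^\theta$. The recursion $\eta_k-\eta_{k+4}\ge C^{-1}\eta_k^{2-2\theta}$ implies $\eta_k\le Ck^{-1/(1-2\theta)}$. This proves \eqref{eq:rate}. In particular, $p(s)$ has a limit $p_\infty\in B$.

To get convergence in $V$, observe that $\cH-c$ is bounded. So $t^{-\alpha}c$ is bounded and definable, and $t^{-\alpha}\cH$ has a limit. Also $t^{-\alpha}f\to f_0(p_\infty,0,0)$. Thus $t^{-\alpha}(N+K)$ has a limit, which is zero by \eqref{eq:coer2} and \eqref{eq:nk}. By \eqref{eq:N}, $r\to0$ in $V$, and so
\[
u(t)\to u_\infty=p_\infty+\chi(p_\infty,0,0)\quad\text{in }V.
\]
Dividing \eqref{eq:volterra} by $t^\alpha$ and letting $t\to\infty$ gives $E'(u_\infty)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:pde}]
By Lemma \ref{le:wp} and Theorem \ref{th:conv}, it suffices to bound the maximal solution in $V$. Fix $t_0>0$ in its interval of existence and put $Y=t^{-\alpha}\cH$. The assumption on $W$ gives $E(u)\ge C^{-1}(\|u\|_V^2+|u|^4)-C$. Hence $\|x\|_V^2\le C(Y+C)$ for $t\ge t_0$. By \eqref{eq:H},
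\[
Y'\le\partial_s(t^{-\alpha}F)(x,t)\le C\e^{-\beta s}(1+|x|^2)\le C\e^{-\beta s}(Y+C).
\]
Gr\"onwall's inequality bounds $Y$, and therefore $\|x\|_V$.
\end{proof}

\subsection{Non-convergence from the critical order on}\label{se:div}
Now let $\alpha_*\le\alpha<2$, so that $b\le0$. We first set a solution of the planar Ginzburg--Landau equation into rotation by a force acting for a finite time. We then generate this force with a third variable.

Let $x=\e^{i\varphi}$. In this subsection and in Appendix \ref{ap:phase}, $v=\varphi'$ denotes the angular velocity. By \eqref{eq:L2}, $\Im(\bar x\,\cL x')$ equals
\[
\cN[v](s)=b\,v(s)+\int_0^\infty\Big(hv(s)-\sin\int_{s-h}^sv\Big)j(h)\dd h .
\]

\begin{lemma}\label{le:phase}
There is a smooth function $v_*:\R\to(0,\infty)$, with $v_*$ and $v_*'$ bounded, that has the following property. Given $C_1>0$, for each sufficiently large $S$ there is $\varepsilon_1>0$ such that the conditions
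\begin{gather*}
S_1>S,\qquad v\in C((-\infty,S_1])\cap C^1([0,S_1]),\qquad|v-v_*|\le\varepsilon_1\ \text{ on }(-\infty,S],\\
|\cN[v]|\le C_1\e^{-\beta s}+|\cN[v_*]|\,\mathbf 1_{\{s<S\}}\ \text{ on }[S-1,S_1]
\end{gather*}
imply $1/s\le v(s)\le M:=2\sup v_*$ on $[S,S_1]$.
\end{lemma}
\begin{proof}
This is proved in Appendix \ref{ap:phase}.
\end{proof}

\begin{lemma}\label{le:forced}
There are $T,\varepsilon>0$ and a continuous function $g_0:[0,\infty)\to\CC$, vanishing on $[T,\infty)$, such that the following holds. Let $T'\le\infty$ and let $g\in C^1([0,T');\CC)$ satisfy $|g-g_0|\le\varepsilon(1+t)^{-2\alpha}$. Then the solution of
\begin{equation}\label{eq:GL}
\partial_t^\alpha z+(|z|^2-1)z=g,\qquad z(0)=z_t(0)=0,
\end{equation}
exists on $[0,T')$ and satisfies $|z|\le2$. If $T'=\infty$, then $|z(t)|\to1$ and $\arg z(t)\to\infty$.
\end{lemma}
\begin{proof}
Let $\varphi_*'=v_*$ and $z_*(t)=\vartheta_0(t)\e^{i\varphi_*(\log t)}$. Here $\vartheta_0$ is smooth with values in $[0,1]$, vanishes near $0$, and equals $1$ for $t\ge1$. Let $g_*$ be the left-hand side of \eqref{eq:GL} at $z_*$. Lemma \ref{le:log} gives $|g_*|\le C(1+t)^{-\alpha}$.

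We take $g_0=\vartheta g_*$, where $\vartheta$ is continuous with values in $[0,1]$, equals $1$ on $[0,T-\varepsilon]$, and vanishes on $[T,\infty)$. We will choose first $T=\e^S$ large and then $\varepsilon\le1$ small. For fixed $T$, we have $\cJ_\beta*|g-g_*|\to0$ uniformly for $t\le T$ as $\varepsilon\to0$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:close}
\sup_{t\le T,\ t<T'}\big(|z-z_*|+|\partial_t(z-z_*)|\big)\to0\qquad(\varepsilon\to0),
\end{equation}
uniformly in $g$ and $T'$. In particular, we may assume $T'>T$. Put $a=|z|^2-1$. Since $z_t=\cJ_\beta*(g-az)$, the function $z$ is $C^2$ for $t>0$, with $z_{tt}=O(t^{\beta-1})$ near $0$.

Fix $C_0>M+1$ such that $z_*$ satisfies, with strict inequalities, the bounds
\begin{equation}\label{eq:boot}
|z|\le2,\qquad|z_t|+|a|+|a_t|\le\frac{C_0}{1+t}.
\end{equation}
By \eqref{eq:close}, $z$ satisfies them strictly on $[0,T]$. Suppose that they hold on $[0,T_1]$, where $T<T_1=\e^{S_1}<T'$. We show that they are then strict on $[T,T_1]$. The constants below do not depend on $T$, $T_1$ or $\varepsilon$.

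\emph{The modulus.} Extend $z$ by zero to $t<0$. Two integrations by parts give
\[
\partial_t^\alpha z(t)=\frac1{\Gamma(-\alpha)}\int_0^\infty\big(z(t-h)-z(t)+hz_t(t)\big)\frac{\dd h}{h^{1+\alpha}},
\]
and the same formula holds for $|z|^2$. Hence
\[
\partial_t^\alpha a+2a=-2a^2+2\Re(\bar zg)+\frac1{\Gamma(-\alpha)}\int_0^\infty|z(t)-z(t-h)|^2\frac{\dd h}{h^{1+\alpha}} .
\]
By \eqref{eq:boot}, $|z(t)-z(t-h)|\le C\min\{1,h/(1+t)\}$, and the right-hand side is $O((1+t)^{-\alpha})$. So \eqref{eq:lin} yields
\begin{equation}\label{eq:a}
|a|+|a_t|\le C(1+t)^{-\alpha}\qquad\text{on }[0,T_1].
\end{equation}

\emph{The phase.} By \eqref{eq:close} and \eqref{eq:a}, we have $|z|\ge\frac12$ on $[1,T_1]$. Write $x(s)=z(t)=\rho\,\e^{i\varphi}$ for $0\le s\le S_1$. Then $|\rho-1|+|\rho'|\le C\e^{-\beta s}$. Put $v=\varphi'$, and extend $v$ to $s<0$ by keeping $v-v_*$ constant. Lemma \ref{le:log} and \eqref{eq:L2} give
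\[
\frac{t^\alpha\Im(\bar zg)}{\rho^2}=bv(s)+\int_0^\infty\Big(hv(s)+\frac{\Im\big(\overline{x(s)}\,x(s-h)\big)}{\rho(s)^2}\Big)j(h)\dd h .
\]
For $h\le s$, the bracket differs from the one in $\cN[v]$ by
\[
\Big|\Big(\frac{\rho(s-h)}{\rho(s)}-1\Big)\sin\int_{s-h}^sv\Big|\le C\e^{-\beta(s-h)}\min\{h,1\}^2 .
\]
For $h>s$, the difference is bounded. Since $\beta<1$ and $j(h)=O(\e^{-h})$ at infinity,
\begin{equation}\label{eq:phase}
\cN[v]=\rho^{-2}t^\alpha\Im(\bar zg)+O(\e^{-\beta s})\qquad\text{on }[1,S_1].
\end{equation}
In the same way, $\cN[v_*]=t^\alpha\Im(\bar z_*g_*)+O(\e^{-\beta s})$.

For $s\ge S$ we have $t^\alpha|g|\le\e^{-\alpha s}$. On $[S-1,S]$, the first term on the right of \eqref{eq:phase} differs from $\vartheta t^\alpha\Im(\bar z_*g_*)$ by at most $\e^{-\beta S}$ if $\varepsilon$ is small. Thus the last condition of Lemma \ref{le:phase} holds with $C_1$ independent of $T$. The closeness to $v_*$ follows from \eqref{eq:close}. We conclude that $1/s\le v\le M$ on $[S,S_1]$.

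With \eqref{eq:a}, this gives $|z|<2$ and $(1+t)(|z_t|+|a|+|a_t|)\le M+CT^{-\beta}<C_0$ on $[T,T_1]$ for large $T$. By continuity, \eqref{eq:boot} holds on $[0,T')$. If $T'=\infty$, then \eqref{eq:a} gives $|z|\to1$, and $v\ge1/s$ gives $\varphi\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:div}]
Take $T,\varepsilon,g_0$ from Lemma \ref{le:forced}. For $\lambda>0$ let $w_0(t)=\ML_{\alpha,1}(-\lambda t^\alpha)$. This function solves $\partial_tw_0=-\lambda\cJ_\beta*w_0$ with $w_0(0)=1$. Since $\cJ_\beta$ is strictly positive definite, testing with $w_0$ gives $|w_0(t)|<1$ for $t>0$. Also, $w_0$ decreases strictly near $0$, and $|w_0|\le C(1+t)^{-\alpha}$. Changing $\lambda$ only rescales time. We can therefore fix $\lambda$ so small that $w_0$ is positive and strictly decreasing on $[0,T]$, and $w_0(t)\le w_0(T)$ for $t\ge T$.

It follows that $g_0=Q_0\circ w_0$ for a continuous function $Q_0:[-1,1]\to\CC$ vanishing on $[-1,w_0(T)]$. Approximating $Q_0(w)/w^2$ uniformly by polynomials, we find a complex polynomial $Q$, divisible by $w^2$, with
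\[
|Q(w_0(t))-g_0(t)|\le\tfrac\varepsilon2(1+t)^{-2\alpha}\qquad(t\ge0).
\]
On $\CC\times\R=\R^3$ define, for small $\eta>0$,
\[
E(z,y)=\tfrac14(|z|^2-1)^2+\tfrac\lambda2y^2-\Re\big(\bar z\,Q(\eta y)\big)+|Q(\eta y)|^2,\qquad u_0=(0,1/\eta).
\]
The last two terms of $E$ add up to at least $-|z|^2/4$, so $E$ is coercive. With $w=\eta y$, system \eqref{eq:main} consists of \eqref{eq:GL} with $g=Q(w)$ and
\begin{equation}\label{eq:clock}
\partial_t^\alpha w+\lambda w=\eta^2\Re\Big(\overline{(z-2Q(w))}\,Q'(w)\Big),\qquad w(0)=1,\quad w_t(0)=0 .
\end{equation}

Consider an interval $[0,T')$ on which $|z|\le3$ and $|w-w_0|\le(1+t)^{-\alpha}$. There $|Q'(w)|\le C|w|$, so the right-hand side of \eqref{eq:clock} is at most $C\eta^2(1+t)^{-\alpha}$ in modulus. By \eqref{eq:lin},
\[
|w-w_0|\le C\eta^2(1+t)^{-\alpha},\qquad|Q(w)-Q(w_0)|\le C\eta^2(1+t)^{-2\alpha},
\]
with $C$ independent of $\eta$ and $T'$. Choose $\eta$ with $C\eta^2\le\frac12\min\{1,\varepsilon\}$. Then Lemma \ref{le:forced} applies and gives $|z|\le2$. Both assumed bounds have improved, so they hold for all times. Hence $y\to0$, $|z|\to1$ and $\arg z\to\infty$. The limit set is the circle $\{|z|=1,\ y=0\}$.
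\end{proof}

\section{Conclusion}
The convergence theorem of {\L}ojasiewicz and Simon holds for the fractional wave equation \eqref{eq:main} exactly when $\alpha<\alpha_*$. The threshold is the order at which the memory term, weighted by $t^\alpha$, stops damping slow motions in logarithmic time. Below it, weighted coercivity and H\"older continuous multipliers give convergence for all bounded solutions. At and above it, a solution can rotate forever along a circle of equilibria.

Some questions are not settled here. The counterexample has three components, and we do not know whether convergence can fail for the scalar equation \eqref{eq:pde} when $\alpha\ge\alpha_*$. We have not shown that the logarithmic rate in \eqref{eq:rate} is optimal. Finally, we used the exact scaling of the Abel kernel. For other completely monotone kernels with a power tail, we expect the exponent of the tail to determine the outcome.

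\appendix
\section{Derivation of the equation in logarithmic time}\label{ap:log}
\begin{proof}[Proof of Lemma \ref{le:wp}]
Expanding in eigenvectors of $A$, we see that \eqref{eq:volterra} is equivalent to
\begin{equation}\label{eq:mild}
u=\ML_{\alpha,1}(-t^\alpha A)u_0+t\,\ML_{\alpha,2}(-t^\alpha A)u_1-\mathcal R*P'(u),\qquad\mathcal R(t)=t^{\alpha-1}\ML_{\alpha,\alpha}(-t^\alpha A).
\end{equation}
By \eqref{eq:ML}, the first two terms are continuous in $V$, the second having norm at most $Ct^{1-\alpha/2}|u_1|$. Moreover,
\[
\|\mathcal R(t)\|_{V_{-\sigma}\to V}\le Ct^{\alpha(1-\sigma)/2-1},
\]
which is locally integrable. Since $P'$ is Lipschitz on bounded sets, the contraction principle gives existence, uniqueness, and continuation as long as $\|u\|_V$ stays bounded.

For the regularity we use the parameter argument of \cite{Angenent}. Let $T$ lie in the interior of the interval of existence. For $\lambda$ near $1$, the function $u_\lambda(t)=u(\lambda t)$ solves \eqref{eq:mild} on $[0,T]$ with $(A,P',u_1)$ replaced by $(\lambda^\alpha A,\lambda^\alpha P',\lambda u_1)$. The bounds above hold uniformly for complex $\lambda$ near $1$. Hence the right-hand side is a smooth map of $(\lambda,u)$ into $C([0,T];V)$. Its derivative in $u$ is a Volterra operator dominated by an integrable convolution kernel, and so has spectral radius zero. By the implicit function theorem and uniqueness, $\lambda\mapsto u_\lambda$ is smooth with values in $C([0,T];V)$. Differentiating at $\lambda=1$ gives $(t\partial_t)^lu\in C([0,T];V)$ for all $l$.
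\end{proof}

\begin{proof}[Proof of Lemma \ref{le:log}]
A change of variables gives
\[
(\cJ_{2-\alpha}*y)(t)=t^{2-\alpha}\int_0^\infty\ell(h)x(s-h)\dd h,\qquad\ell(h)=\frac{\e^{-h}(1-\e^{-h})^{1-\alpha}}{\Gamma(2-\alpha)} .
\]
So the left-hand side of the claimed identity is the convolution of $\ell$ with $(\partial_s+2-\alpha)(\partial_s+1-\alpha)x$. The Beta integral gives $\hat\ell(z)=\Gamma(1+z)/\Gamma(3-\alpha+z)$. The symbol of this operator is therefore
\[
m(z)=\frac{\Gamma(1+z)}{\Gamma(1-\alpha+z)},\qquad\text{with}\quad m(0)=\frac1{\Gamma(1-\alpha)},\quad m'(0)=b .
\]
For $\Re z\ge0$ we have
\[
m(z)=m(0)+m'(0)z+\int_0^\infty(\e^{-zh}-1+zh)j(h)\dd h .
\]
Indeed, if $\alpha$ is replaced by a negative number, then $m=\hat j$ by the Beta integral and the formula is immediate. Both sides are holomorphic in $\alpha$ for $\Re\alpha<2$.

By \eqref{eq:L2}, the two sides of the claimed identity have the same symbol. Hence they agree if $x$ vanishes near $-\infty$. The general case follows by a cutoff, since all kernels decay exponentially.
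\end{proof}

\section{The phase equation}\label{ap:phase}
Here we prove Lemma \ref{le:phase}.

\subsection{The case $\alpha>\alpha_*$}
Consider the odd function
\[
I(\tau)=b\tau+\int_0^\infty(\tau h-\sin\tau h)j(h)\dd h ,
\]
which is the value of $\cN$ at the constant $\tau$. The function $h^2j(h)$ is integrable and strictly decreasing, because its logarithmic derivative is
\[
\frac2h-1-\frac{1+\alpha}{\e^h-1}<\frac2h-\coth\frac h2<0 .
\]
Hence $I''(\tau)=\int_0^\infty h^2j(h)\sin\tau h\dd h>0$ for $\tau>0$. Moreover, $I'(0)=b<0$, and $I(\tau)/\tau\to\infty$ by Fatou's lemma. So $I$ has a unique positive zero $\omega$, and $I'(\omega)>0$. We take $v_*=\omega$, so that $\cN[v_*]=0$.

Put $\chi=v-\omega$ and $X(s)=\sup_{(-\infty,s]}|\chi|$. Taylor's formula gives
\begin{equation}\label{eq:linN}
|\cN[v]-L\chi|\le CX^2,\qquad L\chi=\cL\chi+\int_0^\infty\mu(h)\chi(s-h)\dd h,
\end{equation}
where $\mu(h)=\int_h^\infty(1-\cos\omega h')j(h')\dd h'$ is integrable. The symbol of $L$ is
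\[
\hat L(z)=b+\phi(z)+\hat\mu(z),\qquad\phi(z)=\int_0^\infty(1-\e^{-zh})\nu(h)\dd h .
\]
On the imaginary axis,
\[
\Re\hat L(i\tau)=b+\int_0^\infty\Big(h-\cos\omega h\,\frac{\sin\tau h}\tau\Big)j(h)\dd h=\frac{I(\tau+\omega)+I(\tau-\omega)}{2\tau}.
\]
This even function is positive. At $\tau=0$ it equals $I'(\omega)$. For $0<\tau\le\omega$, we have $I(\tau+\omega)>0$ and $I(\tau-\omega)\ge0$. For $\tau>\omega$, the numerator is at least $2I(\tau)>0$ by convexity. Since $\Re\hat L$ is harmonic and bounded below in the right half-plane, and continuous up to the boundary, it is positive on $\Re z\ge0$.

The kernel $\nu$ is a series of decaying exponentials with positive coefficients, and it is not integrable. So $\phi$ is an unbounded complete Bernstein function. By \cite[Thm.~7.3]{SSV}, $1/(1+\phi)$ is a Stieltjes function. It vanishes at infinity and equals $1$ at zero, so it is the transform of a function $U\ge0$ with integral one. Thus $\hat U\hat L=1+\hat Y$ with $Y=(b-1)U+U*\mu\in L^1(0,\infty)$, and $1+\hat Y$ has no zeros in $\Re z\ge0$. By the Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS}, $(1+\hat Y)^{-1}-1$ is then the transform of an integrable function. The same follows for $1/\hat L$. Consequently,
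\begin{equation}\label{eq:inv}
\sup_{(-\infty,s]}|\tilde\chi|\le C\sup_{(-\infty,s]}|L\tilde\chi|
\end{equation}
for all Lipschitz functions $\tilde\chi$ that vanish near $-\infty$.

Let $\vartheta$ be $0$ for $s\le S-1$, $1$ for $s\ge S$, and affine in between. Then
\[
L(\vartheta\chi)(s)=\vartheta(s)L\chi(s)+\int_0^\infty\big(\vartheta(s)-\vartheta(s-h)\big)\chi(s-h)\big(\nu(h)-\mu(h)\big)\dd h .
\]
The integral involves only values of $\chi$ on $(-\infty,S]$, so it is $O(\varepsilon_1)$. From \eqref{eq:linN} and \eqref{eq:inv} we obtain
\[
X(s)\le C\big(\varepsilon_1+C_1\e^{-\beta S}+X(s)^2\big)\qquad\text{on }[S,S_1].
\]
The function $X$ is continuous and $X(S)\le\varepsilon_1$. For large $S$ and small $\varepsilon_1$ it follows that $X\le\omega/2$. This proves the lemma once $S\ge2/\omega$.

\subsection{The case $\alpha=\alpha_*$}
Now $b=0$. Choose $v_*$ smooth with values in $(0,1]$, equal to $1$ for $s\le0$ and to $s^{-1/2}$ for $s\ge2$. Let $v_-(s)=1/s$ and $v_+(s)=s^{-1/4}$. For small $\varepsilon_1$ we have $|v|\le2$ on $(-\infty,S]$ and $v_-<v<v_+$ on $[2,S]$.

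Suppose that $s\in(S,S_1]$ is the first point at which $v$ meets $v_-$ or $v_+$. Put $y_\pm(h)=\int_{s-h}^sv_\pm$. For $h\le s^{1/8}$ and large $S$,
\[
0\le y_-(h)\le\int_{s-h}^sv\le y_+(h)\le1 ,
\]
and the sine is increasing on $[0,1]$. The range $h>s^{1/8}$ contributes $O(\exp(-\frac12s^{1/8}))$ to $\cN[v](s)$.

If $v(s)=v_-(s)$, then for $h\le s^{1/8}$
\[
hv(s)-\sin\int_{s-h}^sv\le\Big(\frac hs-y_-\Big)+(y_--\sin y_-)\le-\frac{h^2}{2s^2}+\frac{Ch^3}{s^3},
\]
so $\cN[v](s)\le-C^{-1}s^{-2}$. If $v(s)=v_+(s)$, then in the same range
\[
hv(s)-\sin\int_{s-h}^sv\ge\big(hs^{-1/4}-y_+\big)+(y_+-\sin y_+)\ge-Ch^2s^{-5/4}+\tfrac17h^3s^{-3/4},
\]
so $\cN[v](s)\ge C^{-1}s^{-3/4}$. For large $S$, both bounds contradict $|\cN[v](s)|\le C_1\e^{-\beta s}$. Hence $v_-<v<v_+$ on $[S,S_1]$. \qed

\section{Proof of Lemma \ref{le:coer}: Weighted coercivity}\label{ap:coer}
We have $b>0$ and $\beta<\frac23$. On $(0,4]$, the kernel $\nu$ is comparable to $h^{-1-\beta}$, and $\kappa(h)\le Ch^{-\beta}$. For $h\ge1$, both kernels are at most $C\e^{-h}$.

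Integrate the identity
\[
\big(v(s)-v(s-h),v(s)\big)=\tfrac12\big(|v(s)|^2-|v(s-h)|^2\big)+\tfrac12|v(s)-v(s-h)|^2
\]
against $\nu$. For $y=|v|^2$, integration by parts gives
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\int_0^\infty\kappa(h)y(s-h)\dd h&=\int_0^\infty\big(y(s)-y(s-h)\big)\nu(h)\dd h,\\
\frac{\mathrm d}{\mathrm ds}\int_0^\infty\e^{-h}y(s-h)\dd h&=y(s)-\int_0^\infty\e^{-h}y(s-h)\dd h .
\end{align*}
Together these yield \eqref{eq:coer}.

For the first estimate in \eqref{eq:coer2}, split the integral defining $K$ at $h=1$. Since $q\beta<1$, we have $\kappa\in L^q(0,1)$. By Young's inequality, the part $h\le1$ has norm at most $C\int_{k-1}^{k+1}|v|^2\le Cd_k$ in $L^q(I_k)$. The part $h>1$ is bounded on $I_k$ by
\[
C\int_{-\infty}^k\e^{\tau-k}|v(\tau)|^2\dd\tau\le C\inf_{I_k}\cD\le Cd_k .
\]

For the second estimate, let $\vartheta$ be the translate by $k$ of a fixed smooth cutoff, supported in $(k-2,k+2)$ and equal to $1$ on $[k-1,k+1]$. The first and third terms of $\cD$ give $\|\vartheta v\|^2_{W^{\beta/2,2}(\R;H)}\le Cd_k$. The Fourier symbol of $\cL$ is bounded in modulus by
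\[
b+\int_0^\infty\min\{2,|\tau|h\}\nu(h)\dd h\le C(1+|\tau|)^\beta .
\]
Since $\beta/2<\frac12$, multiplication by the indicator function of an interval is bounded on $W^{\beta/2,2}(\R;H)$, uniformly in the interval. Plancherel's theorem therefore gives
\[
\Big|\int_J\big(\cL(\vartheta v),\zeta\big)\dd s\Big|\le Cd_k^{1/2}\|\mathbf 1_J\zeta\|_{W^{\beta/2,2}(\R;H)}\le Cd_k^{1/2}\|\zeta\|_{W^{\beta/2,2}(I_k;H)} .
\]
For $s\in I_k$, the remainder satisfies
\[
\big|\cL\big((1-\vartheta)v\big)(s)\big|\le C\int_1^\infty\e^{-h}|v(s-h)|\dd h\le C\cD(s)^{1/2},
\]
so it contributes at most $Cd_k^{1/2}\|\zeta\|_{L^2(I_k;H)}$. \qed

\end{document}
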